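\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tA}{\tilde A}
\newcommand{\ta}{\tilde a}

\begin{document}

\title{Non-integrability of the (2+1) dimensional Long wave-Short wave
Resonance Interaction system with unequal short waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radha and Senthil Kumar have argued that the two component (2+1) dimensional
Long wave-Short wave Resonance Interaction (LSRI) system with mixed sign fails
the Painlev\'e test, and have inferred that it is not integrable. We prove
non-integrability directly, for any number of short waves with arbitrary
velocities, dispersions and couplings. Unless all the short waves obey the same
equation, the system has solutions with movable branching, all its translation
invariant symmetries are point symmetries, and its conserved quantities are the
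classical ones. The classification covers every degree of nonlinearity and
allows nonlocal terms. It rests on a closed formula for one five-wave amplitude.
For the mixed sign system we construct convergent logarithmic series with nine
arbitrary functions. The Painlev\'e obstructions are at the resonances 3 and 4,
and not at the resonance 2 as reported.
\end{abstract}

\noindent\textbf{Keywords:} \textit{Painlev\'e property, non-integrability,
higher symmetries, conservation laws, resonant interaction}

\section{Introduction}
The two component LSRI system with mixed sign reads
\begin{equation}\label{mixed}
\begin{gathered}
i(A_t+A_y)-A_{xx}+LA=0,\qquad i(B_t-B_y)-B_{xx}+LB=0,\\
L_t=2(|A|^2+|B|^2)_x .
\end{gathered}
\end{equation}
Maruno, Ohta and Oikawa \cite{Maruno} obtained it for a two layer fluid and
regarded it as non-integrable. It is a member of the family
\begin{equation}\label{gen}
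i(\partial_t+c_j\partial_y)A_j-d_j\partial_x^2A_j+g_jLA_j=0,\qquad
L_t=2\sum_{j=1}^N\sigma_j(|A_j|^2)_x ,
\end{equation}
with real coefficients and $d_jg_j\sigma_j\ne0$, which was derived for $N=2$ in
\cite{Ohta}. Conjugating $A_j$ reverses the signs of $d_j$ and $g_j$, so we
assume $d_j>0$. We call $(c_j,d_j,g_j)$ the \emph{type} of the $j$th short wave.
As usual, the conjugate of $A_j$ is treated as an independent field $\tA_j$.
A solution is \emph{real} if $\tA_j=\bar A_j$ and $L=\bar L$ for real $x,y,t$.

For short waves of a single type, multi-soliton solutions and Painlev\'e
expansions are known \cite{Ohta,Radha09,Sak}. Sakkaravarthi et al \cite{Sak}
treated $d_j=g_j=1$ by symbolic computation and noted that unequal $c_j$ spoil
the expansion at the resonance 3. Sivatharani et al \cite{Siv} later asserted
that \eqref{mixed} passes the Painlev\'e test. Radha and Senthil Kumar
\cite{Comment} disputed this and reported an incompatibility at the resonance 2.
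These arguments concern formal series. They do not exclude higher symmetries or
further conserved quantities, which in 2+1 dimensions are usually nonlocal
\cite{MY}. We settle these questions for the whole family.

\begin{theorem}\label{main}
If at least two types occur in \eqref{gen}, the following hold.
\begin{enumerate}
\item[(i)] There are solutions which branch around a movable non-characteristic
manifold. If the ratios $g_j/d_j$ agree, as in \eqref{mixed}, there are real
solutions of this kind.
\item[(ii)] Every admissible symmetry is a linear combination of the translations
in $x,y,t$ and the constant linear transformations \eqref{R} among short waves
of the same type.
\item[(iii)] Every admissible conserved quantity is a linear combination of the
energy, the two momenta and the integrals $\int\tA_jA_l\,dx\,dy$ with $j$ and
$l$ of the same type.
\end{enumerate}
If only one type occurs, the system passes the Painlev\'e test and has an
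admissible symmetry and an admissible conserved quantity outside these lists.
\end{theorem}

Admissibility is defined in Sections 3 and 4. It allows any formal power series
in the fields, without explicit dependence on $x,y,t$, built from products,
derivatives, inverse derivatives and more general Fourier multipliers. The last
assertion of the theorem is essentially known. We verify it to show that the
criterion is sharp within this class.

The use of resonant amplitudes as obstructions is due to Zakharov and Schulman
\cite{ZS80,ZS91}, and has been applied to other long wave-short wave models in
\cite{Shulman,BB,DU}. Their test concerns integrals with a quadratic leading
term, whereas (ii) and (iii) allow leading terms of any degree. We describe
symmetries by their symbols, as in \cite{MN}, and use the multi-wave expansion
of \cite{RS}. Convergence of logarithmic Painlev\'e series was studied in
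general in \cite{KS}; we give a direct majorant proof for the present system.

\section{Singularity Structure Analysis and Movable Branching}
\subsection{Unequal ratios}
Put $\rho_j=g_j/d_j$ and suppose that $\rho_l\ne\rho_j$, with
$|\rho_l|\le|\rho_j|$. Let $\phi=x-vt-x_0$ with $v\ne0$, and
$\vartheta_n=(v^2t-2vx)/(4d_n)$. If $L=L(\phi)$, then
$b(\phi)e^{i\vartheta_n}$ solves the equation for $A_n$ exactly when
$b''=\rho_nLb$. The same holds for $b(\phi)e^{-i\vartheta_n}$ and $\tA_n$. Hence
\[
L=\frac{2}{\rho_j\phi^2},\qquad A_j=\frac{e^{i\vartheta_j}}{\phi},\qquad
\tA_j=-\frac{v\,e^{-i\vartheta_j}}{\sigma_j\rho_j\phi},\qquad
A_l=\phi^se^{i\vartheta_l},
\]
with all other fields zero, is a complex solution when $s(s-1)=2\rho_l/\rho_j$.
This number is nonzero and less than 2, so $s$ is not an integer and the
solution branches.

\subsection{Equal ratios}
After rescaling $L$ and the $\sigma_j$ we may take $g_j=d_j$. Following
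\cite{WTC}, we expand about the manifold $\phi=x-\psi(y,t)=0$, which is
non-characteristic when $\psi_t\ne0$. Put
\[
D_j=\frac{\partial_t+c_j\partial_y}{d_j},\qquad v_j=D_j\psi,\qquad
\kappa_j=D_j^2\psi ,
\]
and $A_j=e^{-iv_j\phi/2}a_j$, $\tA_j=e^{iv_j\phi/2}\ta_j$. In the coordinates
$(\phi,y,t)$ the system becomes
\begin{equation}\label{phi}
\partial_\phi^2a_j=iD_ja_j+\bigl(L-\tfrac14v_j^2+\tfrac12\kappa_j\phi\bigr)a_j,
\qquad \partial_tL=\partial_\phi(\psi_tL+2S),
\end{equation}
where $S=\sum_j\sigma_ja_j\ta_j$. Here and below, each formula for $a_j$ has a
companion for $\ta_j$, obtained by exchanging quantities with and without a
tilde and replacing $i$ by $-i$. We look for
\begin{equation}\label{series}
a_j=\sum_{n\ge0}a_{jn}\phi^{n-1},\qquad
\ta_j=\sum_{n\ge0}\ta_{jn}\phi^{n-1},\qquad L=\sum_{n\ge0}L_n\phi^{n-2},
\end{equation}
where the $n$th coefficients depend on $(y,t)$ and are polynomials in
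$\ell=\log\phi$ of degree at most $n/3$. Write
\[
\nu_j=\sigma_ja_{j0}\ta_{j0},\qquad
\kappa=\sum_j\nu_j\kappa_j\Big/\sum_j\nu_j .
\]

\begin{theorem}\label{psi}
Let $\psi,a_{j0},\ta_{j0},L_2,b_j,\tilde b_j,\mu$ be holomorphic near a point at
which $\psi_t\ne0$, and let them satisfy
\begin{equation}\label{constr}
\sum_j\nu_j=-\psi_t,\qquad
2\sum_j\sigma_j(b_j\ta_{j0}+a_{j0}\tilde b_j)=\partial_tL_2+\tfrac12\psi_t\kappa .
\end{equation}
Then \eqref{phi} has a solution \eqref{series}, convergent for small $|\phi|$ and
$|\phi^3\log\phi|$, with $L_0=2$ and
\begin{equation}\label{logs}
a_{j3}=b_j+\tfrac16(\kappa_j-\kappa)a_{j0}\,\ell,\qquad
L_4=\mu-\frac{\kappa_t+\sum_jD_j^2\nu_j}{5\psi_t}\,\ell .
\end{equation}
If no $a_{j0}$ vanishes identically, this solution is single valued if and only if
\begin{equation}\label{nolog}
\kappa_1=\dots=\kappa_N\qquad\text{and}\qquad \kappa_t+\sum_jD_j^2\nu_j=0 .
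\end{equation}
Every Laurent solution \eqref{series} with all $a_{j0}\not\equiv0$ is of this form.
\end{theorem}

\begin{proof}
The leading order gives $L_0=2$ and the first relation in \eqref{constr}. Write
$S=\sum S_n\phi^{n-2}$ and $\theta=n+\partial_\ell$. For $n\ge1$ the equations are
\begin{align}
\theta(\theta-3)a_{jn}-a_{j0}L_n
&=(iD_j-\tfrac14v_j^2)a_{j,n-2}+\tfrac12\kappa_ja_{j,n-3}
+\sum_{m=1}^{n-1}L_ma_{j,n-m},\label{R1}\\
(\theta-2)(\psi_tL_n+2S_n)&=\partial_tL_{n-1},\label{R2}
\end{align}
where coefficients with a negative index are zero.

\emph{Order 1.} Equation \eqref{R1} gives $a_{j1}=-\frac12L_1a_{j0}$, so
$S_1=\psi_tL_1$. Then \eqref{R2} gives $L_1=0$, and so $a_{j1}=0$.

\emph{Order 2.} Equation \eqref{R2} reads $0=\partial_tL_1$, which holds. Thus
$L_2$ is arbitrary, and with $U_j=L_2-\frac14v_j^2$ we have
\begin{equation}\label{a2}
-2a_{j2}=(iD_j+U_j)a_{j0}.
\end{equation}

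\emph{Order 3.} Take $L_3$ independent of $\ell$. Then \eqref{R1} gives
$a_{j3}=b_j+\frac13(L_3+\frac12\kappa_j)a_{j0}\ell$. By \eqref{R2} the coefficient
of $\ell$ in $S_3$ must vanish, which means $L_3=-\kappa/2$. What remains of
\eqref{R2} is the second relation in \eqref{constr}.

\emph{Order 4.} With $L_4=\mu+\lambda\ell$, equation \eqref{R1} gives
\[
4a_{j4}=(L_4-\tfrac54\lambda)a_{j0}+(iD_j+U_j)a_{j2}.
\]
Suppressing the index $j$, we find from \eqref{a2} and its companion that
\[
\ta_0(iD+U)a_2+a_0(-iD+U)\ta_2+4a_2\ta_2
=iD(\ta_0a_2-a_0\ta_2)=\tfrac12D^2(a_0\ta_0).
\]
Hence $\psi_tL_4+2S_4=\frac54\lambda\psi_t+\frac14\sum_jD_j^2\nu_j$. By \eqref{R2}
this equals $-\kappa_t/4$. This gives \eqref{logs} and leaves $\mu$ arbitrary.

\emph{Order $n\ge5$.} After eliminating $a_{jn}$ and $\ta_{jn}$, the operator
acting on $L_n$ is
\[
\psi_t\,\frac{(\theta+1)(\theta-2)(\theta-4)}{\theta(\theta-3)} .
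\]
Each factor is invertible on polynomials in $\ell$ and preserves their degree.
The coefficients are therefore uniquely determined and have degree at most $n/3$.
They are free of $\ell$ if those of orders 3 and 4 are. The same recursion shows
that a Laurent solution must be one of the series just constructed.

\emph{Convergence.} Choose a ball of radius at most 1 such that the data and
$1/\psi_t$ are holomorphic near its closure. Let $\delta(y,t)$ be the distance to
its boundary. For $F=\sum F_r\ell^r$ put $\|F\|_n=\sum_r\sup\delta^n|F_r|$. Then
\[
\|FG\|_{m+n}\le\|F\|_m\|G\|_n,\quad \|F\|_{n+1}\le\|F\|_n,\quad
\|\partial F\|_{n+1}\le e(n+1)\|F\|_n
\]
for $\partial=\partial_y,\partial_t$. The last bound is Nagumo's inequality, that
is, Cauchy's estimate on a disc of radius $\delta/(n+1)$. On polynomials of degree
at most $n/3$ the operator $\partial_\ell$ has norm at most $n/3$. So
$(\theta-s)^{-1}$ has norm at most $2/n$ for $0\le s\le3$ and $n\ge18$. Let
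\[
\alpha_n=\sum_j(\|a_{jn}\|_n+\|\ta_{jn}\|_n),\qquad
\beta_n=\alpha_n+\|L_n\|_n,
\]
and $\Gamma_n=\beta_{n-1}+\beta_{n-2}+\beta_{n-3}+\sum_{m=1}^{n-1}\beta_m\beta_{n-m}$.
Equations \eqref{R1} and \eqref{R2} give
\[
\alpha_n\le Cn^{-2}\bigl(\|L_n\|_n+n\Gamma_n\bigr),\qquad
\|L_n\|_n\le C(\alpha_n+\Gamma_n),
\]
with $C$ independent of $n$. Hence $\beta_n\le C'\Gamma_n$ for all $n$ from some
$n_0\ge18$ on. The series $\sum_{n\ge1}\beta_nz^n$ is then majorized by the
solution of
\[
\mathcal V=\sum_{1\le n<n_0}\beta_nz^n+C'(z+z^2+z^3)\mathcal V+C'\mathcal V^2,
\qquad \mathcal V(0)=0,
\]
which is holomorphic at $z=0$ by the implicit function theorem. This proves
convergence. Finally, if a logarithm occurs in \eqref{logs}, the substitution
$\ell\to\ell+2\pi i$ changes the sum by a series with a nonzero leading term, so
the solution branches.
\end{proof}

After \eqref{constr}, the data contain $4N+1$ arbitrary functions, which is the
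full number. If there is only one type, all the $D_j$ equal one operator $D$.
Then \eqref{nolog} holds identically, since $\kappa=D^2\psi$ and
$\sum\nu_j=-\psi_t$, and the Painlev\'e test is passed.

If two types occur, then $D_j^2\ne D_l^2$ for some $j,l$. We can choose a real
quadratic $\psi$ with $\kappa_j\ne\kappa_l$, and with either sign of $\psi_t$.
We can then satisfy \eqref{constr} with $L_2,\mu$ real,
$\ta_{n0}=\bar a_{n0}\ne0$ and $\tilde b_n=\bar b_n$ for all $n$. The recursion
preserves these conditions, so the solution is real for small $\phi>0$, and it
branches. This completes the proof of Theorem \ref{main}(i).

\section{Classification of Symmetries}
\subsection{Admissible symmetries}
Write \eqref{gen} and the equations for $\tA_j$ as $u_t=X(u)$, where
$u=(L,A_j,\tA_j)$. We label the fields by $\alpha,\beta$ and write wave vectors as
$k=(p,m)$. A linear wave $e^{i(px+my+\omega t)}$ has frequency
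$\omega=\omega_\alpha(k)$, which equals
\[
\omega_j(k)=d_jp^2-c_jm\ \text{ in }A_j,\qquad
-\omega_j(-k)\ \text{ in }\tA_j,\qquad 0\ \text{ in }L .
\]

Let $Y=\sum_{n\ge1}Y_n$ be a formal series in which $Y_n$ is homogeneous of degree
$n$ in $u$ and commutes with translations. It is described by its symbols
$K^\alpha_{\beta_1\dots\beta_n}(k_1,\dots,k_n)$, as follows. If $u$ is the sum of
the waves $\epsilon_ie^{ik_i\cdot(x,y)}$ placed in the fields $\beta_i$, then the
coefficient of $\epsilon_1\cdots\epsilon_n$ in the component $Y_n^\alpha(u)$ is
$K^\alpha_{\beta_1\dots\beta_n}e^{i(k_1+\dots+k_n)\cdot(x,y)}$.

We call $Y$ \emph{admissible} if for each $n$ there is a closed null set
$\Sigma_n\subset\mathbb R^2$ such that the symbols of degree $n$ are defined and
continuous wherever no sum $k_S=\sum_{i\in S}k_i$, $S\ne\emptyset$, lies in
$\Sigma_n$. Symbols that agree almost everywhere (a.e.) are identified. This
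class contains the local and quasi-local expressions of \cite{MY}. It also allows
Hilbert transforms and the inverse of any nonzero constant coefficient operator
in $x,y$, applied to any product of fields.

An admissible $Y$ is a \emph{symmetry} if $Y'[X]=X'[Y]$ as an identity between
symbols, where the prime is the Fr\'echet derivative. In other words, $Y(u)$
solves the linearized system whenever $u$ solves the system. The obvious
symmetries are $u_x$, $u_y$, $X$ and, for $j,l$ of the same type,
\begin{equation}\label{R}
R_{jl}:\qquad Y^{A_j}=\sigma_lA_l,\qquad Y^{\tA_l}=-\sigma_j\tA_j,
\end{equation}
with all other components zero.

Give $A_j,\tA_j,L$ the \emph{charges}
$\mathbf e_j,-\mathbf e_j,0\in\mathbb Z^N$. The \emph{weight} of a symbol is the
charge of $\alpha$ minus the total charge of the $\beta_i$. Since $X$ has weight
zero, the part of a symmetry of any given weight is again a symmetry.

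In degree one the symmetry condition is
$(\omega_\alpha-\omega_\beta)K^\alpha_\beta=0$. So the only possible linear
symbols are the following.
\begin{enumerate}
\item In weight zero there are the diagonal symbols $f_\alpha=K^\alpha_\alpha$.
We denote them by $f_j,\tilde f_j,h$ for $A_j,\tA_j,L$.
\item In weight $\mathbf e_j-\mathbf e_l$, where $j\ne l$ and $\omega_j=\omega_l$,
there are $f_{jl}=K^{A_j}_{A_l}$ and $\tilde f_{lj}=K^{\tA_l}_{\tA_j}$.
\end{enumerate}

\subsection{The resonance condition}
Take $n\ge2$ waves $(\beta_i,k_i)$ whose total charge is that of a field $\alpha$.
Let $\epsilon_i$ be commuting parameters with $\epsilon_i^2=0$, and put
\[
E_S=\prod_{i\in S}\epsilon_i\,e^{i(k_i\cdot(x,y)+\omega_{\beta_i}(k_i)t)} .
\]
We seek a solution $u=\sum_{S\ne\emptyset}u_SE_S$. The term $u_S$ is placed in the
field $\alpha(S)$ whose charge is the total charge of $S$, and $u_{\{i\}}=1$. We
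discard those $S$ for which there is no such field, and those that consist of two
or more long waves only. For the remaining $S$ with $|S|\ge2$, the system reduces to
\begin{equation}\label{rec}
M_Su_S=T_S,\qquad
M_S=\sum_{i\in S}\omega_{\beta_i}(k_i)-\omega_{\alpha(S)}(k_S).
\end{equation}
Here $T_S$ is the coefficient of $E_S$ in $g_jLA_j$, $-g_jL\tA_j$ or
$2p_S\sum\sigma_jA_j\tA_j$, according as $\alpha(S)$ is $A_j$, $\tA_j$ or $L$. The
number $p_S$ is the first component of $k_S$.

Write $M,T$ for the values on the full set. A \emph{regular resonance} is a choice
of wave vectors such that $M=0$, the other $M_S$ in \eqref{rec} are nonzero, and
no $k_S$ lies in $\Sigma_1\cup\dots\cup\Sigma_n$.

\begin{lemma}\label{res}
Let $Y$ be a symmetry. The following hold at a regular resonance.
\begin{enumerate}
\item[(a)] If $Y$ has weight zero and at most one of the waves is long, then
\[
\Bigl(f_\alpha\bigl(\textstyle\sum k_i\bigr)-\sum f_{\beta_i}(k_i)\Bigr)T=0 .
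\]
\item[(b)] Let $Y$ have weight $\mathbf e_j-\mathbf e_l$, with $j\ne l$ and
$\omega_j=\omega_l$. Suppose that $\alpha=\beta_1=A_l$ and that the other waves lie
in $L,A_r,\tA_r$ with $r\ne j,l$. Then
\[
f_{jl}\bigl(\textstyle\sum k_i\bigr)T=f_{jl}(k_1)T^*,
\]
where $T^*$ is computed with the first wave placed in $A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work at nearby wave vectors with $M\ne0$.

(a) Both $Y(u)$ and $\sum_if_{\beta_i}(k_i)\epsilon_i\partial u/\partial\epsilon_i$
solve the linearized system, and they have the same terms with $|S|=1$. If $Z$ is
their difference and $S$ is minimal with $Z_S\ne0$, then $M_SZ_S=0$, which is
impossible. So the two are equal, and the top coefficient of $Y(u)$ is
$\sum f_{\beta_i}(k_i)\,T/M$.

By the definition of $Y$, this coefficient also equals $f_\alpha(\sum k_i)T/M$ plus
products of higher symbols with coefficients $u_S$ of proper subsets. These
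products stay bounded near the resonance. Multiply by $M$ and let $M\to0$.

(b) Here $A_j=\tA_l=0$ in $u$, and $L$ does not depend on the first wave. So
$Y^{A_j}(u)$ solves the equation for $A_j$ with this potential $L$. Every term of
it contains $\epsilon_1$, because of its weight, and its first term is
$f_{jl}(k_1)E_{\{1\}}$. By \eqref{rec} its top coefficient is $f_{jl}(k_1)T^*/M$.
This also equals $f_{jl}(\sum k_i)T/M$ plus bounded terms, and we conclude as before.
\end{proof}

For $w=(w_1,w_2)$ write $\Delta_w\omega_j(k)=\omega_j(k+w)-\omega_j(k)$. When
$w_1\ne0$, the equation $\Delta_w\omega_j(k)=\Omega$ leaves $m$ free and fixes
\begin{equation}\label{P}
p=P_j(w,\Omega)=\frac{\Omega+c_jw_2}{2d_jw_1}-\frac{w_1}{2}.
\end{equation}
We shall use three families of resonances.
\begin{enumerate}
\item[(I)] One wave $k$ in $A_j$ and some long waves with sum $w$, where
$p=P_j(w,0)$. The free parameters are $m$ and the long wave vectors.
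\item[(II)] The waves $k+w$ in $A_l$ and $-k$ in $\tA_j$, producing a long wave,
where $\omega_j=\omega_l$ and $p=P_j(w,0)$. The free parameters are $m$ and $w$.
\item[(III)] For $j\ne r$, the four waves $k$ in $A_j$, $k'+q$ in $A_r$, $-k'$ in
$\tA_r$ and $Q$ in $L$, where
\[
w=q+Q,\qquad k=(P_j(w,\Omega),m),\qquad k'=(P_r(q,\Omega),m').
\]
The free parameters are $q,Q,\Omega,m,m'$.
\end{enumerate}

In each family, every $k_S$ avoids a given null set for a.e.\ value of the
parameters. Indeed, $k_S$ is a rational function of the parameters, so it suffices
to check that its Jacobian generically has rank two. If $k_S$ involves neither
$k$ nor $k'$, it is linear and onto.

Otherwise its second component depends on $m$ or $m'$, while its first does not.
It remains to see that the first component is not constant. In (I) and (II), it
becomes a sum of terms $\pm\frac12p_i$ over the long wave vectors $(p_i,m_i)$ when
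all $m_i=0$. In (III), its derivative in $\Omega$ is
$\varepsilon/(2d_jw_1)+\varepsilon'/(2d_rq_1)$ with
$\varepsilon,\varepsilon'\in\{0,\pm1\}$ not both zero. This does not vanish
identically, because $w_1$ and $q_1$ are independent.

\subsection{The five-wave amplitude}
\begin{lemma}\label{amp}
Put $\Pi=q_1Q_1w_1$ and $Z_s=Q_1\Omega+c_s(Q_1q_2-q_1Q_2)$. Almost every resonance
in (III) is regular, and
\begin{equation}\label{T}
T=\frac{4\sigma_rg_j\,q_1w_1\Pi}{\Omega}
\left(\frac{g_rd_r}{Z_r^2-d_r^2\Pi^2}-\frac{g_jd_j}{Z_j^2-d_j^2\Pi^2}\right).
\end{equation}
This vanishes identically if and only if $j$ and $r$ have the same type.
\end{lemma}

\begin{proof}
Number the waves $1,2,3,4$ in the order listed. By \eqref{rec},
\begin{gather*}
u_{23}=\frac{2\sigma_rq_1}{\Omega},\qquad
u_{14}=\frac{-g_j}{\Delta_Q\omega_j(k)},\qquad
u_{123}=\frac{g_ju_{23}}{\Delta_Q\omega_j(k+q)},\\
u_{24}=\frac{-g_r}{\Delta_Q\omega_r(k'+q)},\qquad
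u_{34}=\frac{g_r}{\Delta_Q\omega_r(k'-Q)},\qquad
u_{234}=\frac{2\sigma_rw_1}{\Omega}(u_{24}+u_{34}),
\end{gather*}
and $T=g_j(u_{234}+u_{23}u_{14}+u_{123})$. For $u_{123}$ we used
$\Omega=\Delta_w\omega_j(k)$. From \eqref{P},
\begin{align*}
\Delta_Q\omega_j(k)&=(Z_j-d_j\Pi)/w_1,&
\Delta_Q\omega_j(k+q)&=(Z_j+d_j\Pi)/w_1,\\
\Delta_Q\omega_r(k'-Q)&=(Z_r-d_r\Pi)/q_1,&
\Delta_Q\omega_r(k'+q)&=(Z_r+d_r\Pi)/q_1 .
\end{align*}
These are nonzero a.e., and substituting them gives \eqref{T}.

The amplitude vanishes identically exactly when
$g_jd_j(Z_r^2-d_r^2\Pi^2)=g_rd_r(Z_j^2-d_j^2\Pi^2)$ as polynomials in $\Omega$.
The coefficients of $\Omega^2$, $\Omega$ and $1$ give in turn $g_jd_j=g_rd_r$,
$c_j=c_r$ and $d_j^2=d_r^2$. Since $d_j,d_r>0$, the types agree. The converse
is clear.
\end{proof}

We also need a standard fact about Pexider's equation.

\begin{lemma}\label{pex}
Let $F_1,F_2,F_3:\mathbb R^n\to\mathbb C$ each be continuous on an open set of full
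measure. If $F_1(z+z')=F_2(z)+F_3(z')$ a.e., then all three agree a.e.\ with affine
functions.
\end{lemma}

\begin{proof}
The identity holds wherever the three arguments lie in these open sets. Given
$z_0'$, choose $z$ so that $F_2$ is continuous near $z$ and $F_1$ is continuous near
$z+z_0'$. Then $F_3$ agrees a.e.\ near $z_0'$ with a continuous function. The same
argument applies to $F_1$ and $F_2$. The continuous extensions satisfy the identity
everywhere, so they are affine.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
Assume that two types occur and let $Y$ be a symmetry. We remove its linear part by
subtracting obvious symmetries, and then show that nothing is left.

\medskip\noindent\emph{Step 1: the linear part of weight zero.}
Apply Lemma \ref{res}(a) to (I) with one long wave and to (II) with $l=j$. The
amplitudes are $g_j$ and $2\sigma_jw_1$, so for $p=P_j(w,0)$ we have a.e.
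\[
f_j(k+w)=f_j(k)+h(w),\qquad h(w)=f_j(k+w)+\tilde f_j(-k).
\]
Since $P_j(w,0)$ takes every real value, $\tilde f_j(-k)=-f_j(k)$ a.e., for every $j$.

Define $G_s(w,\Omega,m)=f_s(k+w)-f_s(k)$ with $k=(P_s(w,\Omega),m)$. The change of
variables from $(w,\Omega,m)$ to $(w,k)$ is a diffeomorphism for $w_1\ne0$. So $G_s$
is continuous on an open set of full measure, and so are almost all of its slices.
Let $j,r$ have different types. Lemmas \ref{res}(a) and \ref{amp} give
\begin{equation}\label{FE}
G_j(q+Q,\Omega,m)=G_r(q,\Omega,m')+h(Q)\qquad\text{a.e.}
\end{equation}

Fixing a generic $(\Omega,m,m')$ and using Lemma \ref{pex}, we see that $h$ is
affine. After subtracting multiples of $u_x$ and $u_y$ from $Y$, it is a constant
$h_0$. The variables $q+Q,q,m,m'$ in \eqref{FE} are independent. Hence
$G_j=\gamma_j(\Omega)$ and $G_r=\gamma_r(\Omega)$ depend on $\Omega$ alone, and
$\gamma_j=\gamma_r+h_0$. Thus, for $s=j,r$,
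\[
f_s(k_2)-f_s(k_1)=\gamma_s\bigl(\omega_s(k_2)-\omega_s(k_1)\bigr)\qquad\text{a.e.}
\]
Add this relation for the pairs $(k_1,k_2)$ and $(k_2,k_3)$. The two frequency
differences range over all of $\mathbb R^2$, so
$\gamma_s(\Omega+\Omega')=\gamma_s(\Omega)+\gamma_s(\Omega')$ a.e. By Lemma
\ref{pex}, $\gamma_s$ is linear. Hence $h_0=0$ and $\gamma_j=\gamma_r$.

After subtracting a multiple of $X$, we have $h=0$, and $f_j,f_r$ are constant. Any
other index $s$ differs in type from $j$ or from $r$. Then \eqref{FE} for that pair
gives $G_s=0$, so $f_s$ is constant too. The linear part that remains in weight
zero is that of a combination of the $R_{ss}$, which we subtract.

\medskip\noindent\emph{Step 2: the linear part of weight $\mathbf e_j-\mathbf e_l$.}
Here $j\ne l$ and $\omega_j=\omega_l=\omega$, with common coefficient $d$.

Suppose first that $g_j\ne g_l$. Apply Lemma \ref{res}(b) to (I), with the short
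wave in $A_l$. With one long wave $w$ we have $T=g_l$. With two long waves $q,Q$ and
$w=q+Q$ we have
\[
T=-g_l^2\Bigl(\frac1{\Delta_q\omega(k)}+\frac1{\Delta_Q\omega(k)}\Bigr)
=\frac{2d\,q_1Q_1\,g_l^2}{\Delta_q\omega(k)\,\Delta_Q\omega(k)} .
\]
The denominators are nonzero a.e., by the formulas in the proof of Lemma \ref{amp}
with $\Omega=0$. In both cases $T^*$ is obtained by replacing $g_l$ by $g_j$.
Therefore
\[
g_l^nf_{jl}(k+w)=g_j^nf_{jl}(k),\qquad n=1,2,
\]
for a.e.\ $(w,m)$ with $p=P_j(w,0)$. Together these force $f_{jl}=0$.

Suppose next that $g_j=g_l$. Then some index $r$ has a type different from that of
$j$ and $l$. In (III) we have $T=T^*\ne0$ a.e., so Lemma \ref{res}(b) gives
$f_{jl}(k+w)=f_{jl}(k)$ for a.e.\ $(k,w)$. Thus $f_{jl}$ is constant.

In either case, consider the $L$ component of the symmetry condition in degree two,
on the waves of (II). With $K$ the symbol of $A_l\tA_j$ in $Y^L$, it reads
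\[
\Delta_w\omega(k)\,K
=2w_1\bigl(\sigma_jf_{jl}(k+w)+\sigma_l\tilde f_{lj}(-k)\bigr).
\]
The left side vanishes at a regular resonance, so
$\tilde f_{lj}=-\sigma_jf_{jl}/\sigma_l$. The linear part of this weight is
therefore zero if the types of $j$ and $l$ differ, and is a multiple of $R_{jl}$ if
they agree. We subtract it.

\medskip\noindent\emph{Step 3: higher degrees.}
Now $Y_1=0$. Suppose that $Y\ne0$, and let $Y_n$, $n\ge2$, be its lowest nonzero
term. In degree $n$ the symmetry condition is
\[
\Bigl(\sum_i\omega_{\beta_i}(k_i)-\omega_\alpha\bigl(\textstyle\sum k_i\bigr)\Bigr)
K^\alpha_{\beta_1\dots\beta_n}=0 .
\]
If $\alpha\ne L$, the polynomial in brackets contains the monomial $p_1p_2$ with a
nonzero coefficient. If $\alpha=L$, it vanishes identically only when all
$\beta_i=L$. So the only possible symbol of $Y_n$ is $K=K^L_{L\dots L}$.

In degree $n+1$, take the $A_1$ component on one wave $k$ in $A_1$ and long waves
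$k_1,\dots,k_n$ with sum $w$. This gives
\[
-\Delta_w\omega_1(k)\,K^{A_1}_{A_1L\dots L}(k,k_1,\dots,k_n)=g_1K(k_1,\dots,k_n).
\]
Both symbols are continuous at almost every resonance of (I), where the left side
vanishes. Since $k_1,\dots,k_n$ are free parameters of (I), we get $K=0$ a.e. This
contradiction proves (ii).\qed

\section{Classification of Conserved Quantities}
\subsection{Proof of Theorem \ref{main}(iii)}
To a functional $I$ we associate the vector field $X_I$ with components
\[
X_I^{A_j}=\frac{ig_j}{\sigma_j}\frac{\delta I}{\delta\tA_j},\qquad
X_I^{\tA_j}=-\frac{ig_j}{\sigma_j}\frac{\delta I}{\delta A_j},\qquad
X_I^L=2\partial_x\frac{\delta I}{\delta L}.
\]
The fields $X$, $u_x$ and $u_y$ belong to the energy and the momenta
\begin{align*}
H&=\int\sum_j\frac{\sigma_j}{g_j}\bigl(d_j\,\partial_xA_j\,\partial_x\tA_j
+ic_j\tA_j\partial_yA_j+g_jLA_j\tA_j\bigr)\,dx\,dy,\\
\mathcal P_z&=\int\Bigl(\tfrac14L\,\partial_x^{-1}\partial_zL
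+\sum_j\frac{\sigma_j}{ig_j}\tA_j\partial_zA_j\Bigr)dx\,dy,\qquad z=x,y .
\end{align*}
A nonzero multiple of $R_{jl}$ belongs to $\int\tA_jA_l\,dx\,dy$.

We call $I=\sum_{n\ge2}I_n$ \emph{admissible} if each $I_n$ is the integral of a
translation invariant density of degree $n$, and the variational derivatives of $I$
form an admissible series. It is \emph{conserved} if $dI/dt$ vanishes in every
degree. The linear integral $\int L\,dx\,dy$ is conserved for all coefficients and
is left out of this count.

The Hamiltonian operator above is skew-adjoint with constant coefficients. Hence
$[X_H,X_I]$ is, up to sign, the field associated with $dI/dt$
\cite[Chapter 7]{Olver}. This identity uses only the symmetry of second variations,
so it holds for symbols. Moreover, $X_I$ determines $I$, since $p\ne0$ a.e.\ and $I$
has no terms of degree less than two. Thus $I$ is conserved exactly when $X_I$ is a
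symmetry, and (iii) follows from (ii).\qed

\subsection{Short waves of a single type}
Let all the types be $(c,d,g)$, rescaled so that $g=d$, and let
$D=(\partial_t+c\partial_y)/d$. A prime now denotes $\partial_x$. Put
\[
S=\sum\sigma_jA_j\tA_j,\qquad V=\sum\sigma_j(A_j'\tA_j-A_j\tA_j'),\qquad
R=\sum\sigma_jA_j'\tA_j',
\]
and $W=(c\,\partial_x^{-1}L_y+2S)/d$. On solutions we have
\begin{equation}\label{ids}
W'=DL,\qquad W_t=2DS,\qquad iDS=V',\qquad iDV=S'''-4R'-2L'S .
\end{equation}
The admissible functional
\[
I=\int\Bigl[\frac1{id}\Bigl(\sum\sigma_j\tA_jA_j'''-\tfrac34LV\Bigr)
-\tfrac3{16}W^2-\tfrac1{16}L'^2-\tfrac18L^3\Bigr]dx\,dy
\]
generates the familiar third order Kadomtsev--Petviashvili flow
(compare \cite{Mel}):
\[
Y^{A_j}=\mathcal MA_j,\qquad Y^L=\tfrac14L'''-\tfrac32LL'-\tfrac34DW,
\]
where $\mathcal M=\partial_x^3-\frac32L\partial_x-\frac34(L'+iW)$. The component
$Y^{\tA_j}$ has $-iW$ in place of $iW$.

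The first identity in \eqref{ids} gives $[iD-\partial_x^2+L,\mathcal M]=-Y^L$. This
yields the linearized equation for $A_j$, and likewise for $\tA_j$. By the second
identity, the linearized equation for $L$ reduces to
\[
D^2S=-S''''+4R''+2(L'S)',
\]
which follows from the last two. So $Y$ is a symmetry and $I$ is conserved. Since
$Y$ has third order, neither is in the lists of Theorem \ref{main}. This completes
the proof of that theorem.

\section{Observations on the Mixed Sign System}
For \eqref{mixed} we have $D_{1,2}=\partial_t\pm\partial_y$ and
$\kappa_1-\kappa_2=4\psi_{yt}$. Let $A_0,\tA_0,B_0,\tilde B_0$ be the leading
coefficients in \eqref{series}.
\begin{enumerate}
\item There are convergent solutions with nine arbitrary functions. The first
logarithm in $A$ is
\[
-\frac{2\psi_{yt}}{3\psi_t}\,B_0\tilde B_0A_0\,\phi^2\log\phi .
\]
\item Conditions \eqref{nolog}, which come from the resonances 3 and 4, become
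\[
\psi_{yt}=0,\qquad (A_0\tA_0-B_0\tilde B_0)_{yt}=0 .
\]
So a Painlev\'e expansion with simple poles in both short waves, whether truncated
or not, can solve \eqref{mixed} only if its singular manifold has the form
$x=F(y)+G(t)$.
\item The condition at the resonance 2 always holds. This remains true for any
other defining function of the manifold, since the series can be re-expanded. The
incompatibility reported there in \cite{Comment}, which was found by inserting
coefficients taken from \cite{Siv}, is therefore not a property of the system. The
conclusion of \cite{Comment} is correct, and the first obstruction is at the
resonance indicated in \cite{Sak}.
\item The admissible symmetries form a five dimensional space, spanned by three
translations and two phase rotations. The admissible conserved quantities are
spanned by $H,\mathcal P_x,\mathcal P_y$ and the masses of $A$ and $B$.
\item Some regularity of the symbols is needed for such a result. If poles on the
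resonant sets were allowed, the expansion \eqref{rec} would formally linearize
\eqref{gen} for all coefficients and give infinitely many symmetries.
\item We have not classified quantities that depend explicitly on $x,y,t$. Examples
are the integrals $\int F(y-c_jt)|A_j|^2dx\,dy$, which are conserved for all
coefficients and so do not distinguish the integrable case.
\end{enumerate}

\section{Conclusion}
Within the family \eqref{gen}, passing the Painlev\'e test, having an admissible
higher symmetry and having an additional admissible conserved quantity are
equivalent. Each holds exactly when all the short waves have the same type, which is
also when the five-wave amplitude \eqref{T} vanishes for every pair of short waves.
The mixed sign system of Maruno, Ohta and Oikawa is non-integrable in all three
senses.

\section{Data Availability}
No data or computer calculations were used. All derivations are given in the text.

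\end{document}
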